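# On the counting function of the ternary Markoff spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamburd, Ghosh, Sarnak and Whang proved that the Markoff spectrum of indefinite ternary quadratic forms has $\sim\gamma X\log X$ points above $1/X$. We give the complete asymptotic expansion. After the terms $X\log X$ and $X$ comes a negative term of order $X/\sqrt{\log X}$, caused by isotropic genera with more than one class. We also turn any zero-free half-plane for real Dirichlet $L$-functions into a remainder with the same exponent.

## 1. Introduction

We determine the lower order terms in the count of the values
$$\mu(F)=|D(F)|^{-1}\inf_{\mathbf x\in\mathbb Z^3\setminus\{0\}}|F(\mathbf x)|^3,$$
where $F$ is a real indefinite ternary quadratic form of determinant $D(F)\ne0$. By Margulis's proof of the Oppenheim conjecture [Ma], $\mu(F)>0$ only for multiples of anisotropic integral forms.

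Let $\mathrm{Cl}$ be the set of $\mathrm{GL}_3(\mathbb Z)$-classes of indefinite forms with positive determinant and primitive integral matrix. Let $\kappa^*(C)$ be the least nonzero absolute value represented by $C$. The number of points $\mu\ge1/X$ of the spectrum, with multiplicity, is
$$\mathrm{MAR}(X)=\#\{C\in\mathrm{Cl}\text{ anisotropic}: D(C)\le\kappa^*(C)^3X\}.$$

Margulis raised the problem of estimating this count in 1990, and Mohammadi obtained a polynomial bound. Gamburd, Ghosh, Sarnak and Whang [GGSW], to whom we refer for the history, proved that
$$\mathrm{MAR}(X)\sim\gamma X\log X,\qquad\gamma>0.$$
Their proof uses dominated convergence and gives no rate, although for squarefree determinants they obtain a remainder $O(X)$. Their sequel [GGSW2] studies moments of class numbers and regulators. We know of no earlier error estimate for $\mathrm{MAR}(X)$.

One might expect a main term $\gamma X\log X+\gamma_0X$ with a power saving. This is false.

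**Theorem 1.1.** *There are real constants $\gamma_0,\beta_0,\beta_1,\dots$, with $\beta_0>0$, such that for every $J\ge0$ and $X\ge2$,*
$$\mathrm{MAR}(X)=\gamma X\log X+\gamma_0X-\sum_{j<J}\frac{\beta_jX}{(\log X)^{j+1/2}}+O_J\Big(\frac X{(\log X)^{J+1/2}}\Big).$$

The constants are explicit convergent series; see Sections 5 and 6. The logarithmic terms come from a single integral. Let $\Theta\in[\frac12,1]$ be the supremum of the real parts of the zeros of all $L(w,\chi)$ with $\chi$ real, including $\zeta(w)$.

**Theorem 1.2.** *Suppose $\Theta<1$. There is a positive continuous function $\varphi$ on $(\Theta,1)$, given in (6.2), such that for every $\sigma\in(\Theta,1)$,*
$$\mathrm{MAR}(X)=\gamma X\log X+\gamma_0X-\int_\sigma^1\varphi(u)X^u\,du+O_\sigma(X^\sigma).$$

When $\Theta=\frac12$, no main term of this kind can do better.

**Theorem 1.3.** *Suppose $\Theta=\frac12$. There is no finite signed measure $\varrho$ on $[0,1]$ such that*
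$$\mathrm{MAR}(X)=\gamma X\log X+\int X^u\,d\varrho(u)+O(X^{1/2}).$$

**Remark 1.4.** The preprint [OA] gives $\Theta\le\frac78$, and hence a remainder $O(X^{7/8+\varepsilon})$ in Theorem 1.2. In November 2026 Alpöge announced a proof, formalized in Lean, of the Riemann hypothesis for all Dirichlet $L$-functions; see [Ba]. This gives $\Theta=\frac12$, so that the remainder is $O(X^{1/2+\varepsilon})$ and is optimal in the sense of Theorem 1.3. We have not checked those works, and none of our proofs uses them. In particular, Theorem 1.1 rests only on classical results. We do not determine the behaviour of $\mathrm{MAR}(X)$ at the scale $X^{1/2}$ itself.

To prove the theorems we put the isotropic forms back. Let $\mathrm{MAR}^*(X)$ count all $C\in\mathrm{Cl}$ with $D(C)\le\kappa^*(C)^3X$, and let $\mathrm{MAR}^{\rm iso}(X)$ count the isotropic ones among them. We show that there are constants $\gamma^*$ and $\delta$ with the following properties.

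**(A)** For $\min(\Theta,\frac23)<\sigma<1$,
$$\mathrm{MAR}^*(X)=\gamma X\log X+\gamma^*X+O(X^\sigma).$$

**(B)** For every $J\ge0$,
$$\mathrm{MAR}^{\rm iso}(X)=\delta X+\sum_{j<J}\frac{\beta_jX}{(\log X)^{j+1/2}}+O\Big(\frac X{(\log X)^{J+1/2}}\Big).$$

**(C)** For $\Theta<\sigma<1$,
$$\mathrm{MAR}^{\rm iso}(X)=\delta X+\int_\sigma^1\varphi(u)X^u\,du+O(X^\sigma).$$

The half-integral powers have a simple origin. Each odd prime dividing $D$ exactly once doubles the number of genera. A genus has more than one class only if all these primes split in a certain quadratic field, a condition of density $\frac12$. In (A) the two effects combine to give a simple pole. For isotropic genera there is no doubling, and the square root of a Dedekind zeta function appears.

We use the packets of [GGSW] and Watson's method for finding small represented integers. The main difficulty is that $\kappa^*(C)$ also depends on the primes dividing $D$ exactly once. In [GGSW] the local classes are fixed at all primes up to $2r$, where $r$ is the highly ramified part of $D$. This produces too many cases for the error terms we want. We instead examine a prime only when it divides the current candidate for the minimum. The result is a forest of packets (Section 2), and the key point is that it has only $U^{1/2+o(1)}$ nodes of determinant at most $U$, even with weight the cube of the minimum (Section 3). Section 4 reduces the counts to sums over squarefree numbers. We prove (A) in Section 5, and (B), (C) and the theorems in Section 6. The classical facts that we use about forms are stated in the Appendix.

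**Notation.** A *character* is a primitive real Dirichlet character, possibly the trivial one, and $q(\chi)$ is its conductor. The number $\varepsilon>0$ is arbitrarily small. Implied constants may depend on $\varepsilon$, $\sigma$ and $J$.

## 2. Packets

### 2.1. Genera above a packet

**Definition 2.1.** A *packet* of determinant $n\ge1$ is a tuple $H=(H_p)_{p\mid2n}$ of local classes with $v_p(\det H_p)=v_p(n)$.

1. $H$ is a *root packet* if no odd prime divides $n$ exactly once. It is *isotropic* if every $H_p$ is.
2. A genus $G$ *lies above* $H$ if $G_p=H_p$ for $p\mid2n$, and $D(G)=ns$ with $s$ squarefree and prime to $2n$.
3. $\mathcal R(H)$ is the set of nonzero integers represented by every $H_p$. Its element of least absolute value, taken positive in case of a tie, is $t(H)$. We put $K(H)=|t(H)|$.

These are the packets of [GGSW, Sec. 4.3] supported on the primes dividing $2n$. By A.1 there are $O(n^\varepsilon)$ of determinant $n$. Lemma 3.2 will show that $\mathcal R(H)$ is nonempty.

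Let $\mathcal X(n)$ be the set of characters of conductor dividing $8n$. It has $2^{\omega(2n)+1}$ elements. Call an integer $s$ prime to $2n$ *admissible* if $ns\in\det H_p\cdot\mathbb Z_p^{*2}$ for all $p\mid2n$. The admissible integers form a coset of the squares modulo $8n$. If $a_H$ is one of them, their indicator function on the integers prime to $2n$ is
$$\frac1{|\mathcal X(n)|}\sum_{\chi\in\mathcal X(n)}\chi(a_Hs).\tag{2.1}$$

Write $\theta(H_p)$ for the group of spinor norms of rotations of $H_p$. Let $\Psi(H)$ be the set of even $\psi\in\mathcal X(n)$ such that the Hilbert symbol $(q(\psi),\cdot)_p$ is trivial on $\theta(H_p)$ for all $p\mid2n$. By A.3,
$$\psi\in\Psi(H),\quad p\text{ odd},\quad p\mid q(\psi)\quad\Longrightarrow\quad p^3\mid n.\tag{2.2}$$

**Lemma 2.2.** *Let $s>1$ be squarefree and prime to $2n\,t(H)$. Genera of determinant $ns$ above $H$ exist only if $s$ is admissible. In that case:*

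1. *There are $2^{\omega(s)-1}$ of them. Exactly one is isotropic if $H$ is isotropic, and none is otherwise.*
2. *Each has $\#\{\psi\in\Psi(H):\psi(p)=1\text{ for all }p\mid s\}$ classes.*
3. *Every class $C$ in these genera has $\kappa^*(C)=K(H)$.*

*Proof.* At each $p\mid s$ we choose the isotropic or the anisotropic class (A.1), subject to the single parity condition in A.2. This gives (1).

For (2) we use A.3 and A.4. The condition on $\psi$ at $p\nmid2ns$ is that $p\nmid q(\psi)$. At $p\mid s$ it is that $\psi(p)=1$.

For (3), clearly $\kappa^*(C)\ge K(H)$. The integer $t(H)$ is a unit at each $p\mid s$, so it is represented everywhere locally. At such a prime $v_p(t(H)ns)=1$. Hence every class in the genus represents $t(H)$, by A.5. ∎

### 2.2. A forest of packets

Let $M$ be squarefree and divisible by every prime dividing $2n$. Write $\mathrm{Gen}(H,M)$ for the set of genera $G$ above $H$ with $(D(G)/n,M)=1$.

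**Definition 2.3.** The *nodes* $\nu=(H,M)$ are defined recursively.

1. The *roots* are the pairs in which $H$ is a root packet and $M=\prod_{p\mid2n}p$.
2. Given a node $(H,M)$, let $T$ be the product of the primes dividing $t(H)$ but not $M$, and put $N=MT$. The *children* of the node are the pairs $(H',N)$, where $H'$ extends $H$ and has determinant $nm$ with $m\mid T$ and $m>1$.

By A.1 there are $4^{\omega(m)}$ children for each $m$. From now on $H$, $n$, $M$, $T$, $N$ and $K=K(H)$ refer to the node $\nu$ under discussion.

**Lemma 2.4.** *As $\nu$ runs over all nodes, the sets $\mathrm{Gen}(H,N)$ partition the genera. A node is determined by its packet.*

*Proof.* The sets $\mathrm{Gen}(H,M)$ attached to the roots partition the genera. For any node, sorting by $m=(D(G)/n,T)$ gives
$$\mathrm{Gen}(H,M)=\mathrm{Gen}(H,N)\ \sqcup\bigsqcup_{\text{children }(H',N)}\mathrm{Gen}(H',N).$$
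For a given $G$ the iteration stops, because $n$ increases and divides $D(G)$. This proves the first claim.

The numbers $T$ along a path are pairwise coprime and prime to the determinant of the root. So on the path to a node of determinant $n$, the step from an ancestor $\nu'$ uses $m=(T(\nu'),n)$. The packet therefore determines the path. ∎

## 3. Local representations

### 3.1. Watson's method on average

We first show that few character sums are slow to exhibit cancellation. This use of the large sieve goes back to Linnik's work on the least quadratic nonresidue [Li].

**Lemma 3.1.** *Let $0<\varepsilon\le1$ and $\eta=\varepsilon^2/100$. For the characters $\chi\ne1$ there are numbers $1\le x(\chi)\ll q(\chi)$ such that*
$$\Big|\sum_{\ell\le x}\chi(\ell)\Big|\le x(\chi)^\eta x^{1-\eta}\quad(x>0),\qquad\sum_{q(\chi)\le Q}x(\chi)^3\ll Q^{1+\varepsilon}.$$

*Proof.* Write $S(x)$ for the character sum. Let $x(\chi)$ be the supremum of $1$ and all $x$ with $|S(x)|>x^{1-\eta}$. The first inequality follows from $|S(x)|\le x$.

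Let $q(\chi)\le Q$. Burgess's bound $S(x)\ll x^{2/3}Q^{1/9+\eta}$ [Bu] gives $x(\chi)^3\ll Q^{1+13\eta}$. In particular $x(\chi)\le Q$ when $Q$ is large, as we now assume.

The characters with $x(\chi)\le Q^{\varepsilon/3}$ contribute $O(Q^{1+\varepsilon})$. Each of the others has $|S(x)|>xQ^{-\eta}$ for some $x\in(Q^{\varepsilon/3},Q]$. Hence $|S(y)|>\frac12yQ^{-\eta}$ at one of the $O(Q^{2\eta})$ points
$$y=Q^{\varepsilon/3}(1+\tfrac14Q^{-\eta})^i\le Q,\qquad i\ge0.$$
Take $j=\lceil6/\varepsilon\rceil$, so that $y^j\ge Q^2$. The large sieve inequality [IK, Ch. 7] states that
$$\sum_{q(\chi)\le Q}\Big|\sum_{\ell\le L}c_\ell\chi(\ell)\Big|^2\le(Q^2+L)\sum|c_\ell|^2.$$
Applied to $S(y)^j$, it gives $\sum_\chi|S(y)|^{2j}\ll y^{2j}Q^\eta$. So there are $O(Q^{(2j+3)\eta})$ such characters, and they contribute $O(Q^{1+(2j+16)\eta})=O(Q^{1+\varepsilon})$. ∎

Let $b(H)$ be the least $|t|$ among those $t\in\mathcal R(H)$ with $v_p(t)=1$ for some prime $p\nmid2n$. Thus $K(H)\le b(H)$. Let $P(n)$ be the product of the odd primes whose squares divide $n$, and put
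$$x_n=\max\{x(\chi):1\ne\chi\in\mathcal X(P(n))\}.$$

**Lemma 3.2.** *We have $b(H)\ll x_nn^\varepsilon$. In particular $b(H)\le C_0n$ for an absolute constant $C_0\ge2$.*

*Proof.* We follow Watson's argument as presented in [GGSW, Sec. 2.1]. By primitivity, $H_2$ represents $e$ times a unit for some $e\in\{1,2\}$, and $H_p$ represents a unit for odd $p$. If $p$ is odd and $p\,\|\,n$, then $H_p$ represents all units.

Choose a prime $p_0\nmid2n$ with $p_0\ll\log2n$, and put $P=P(n)$. There is a coset of the squares modulo $8P$ such that $ep_0\ell\in\mathcal R(H)$ for every $\ell$ in the coset that is prime to $2np_0$.

Count these $\ell\le x$ using $\mathcal X(P)$ and Möbius inversion. With $\tau$ the divisor function, the count multiplied by $|\mathcal X(P)|$ equals
$$x\prod_{p\mid2np_0}(1-p^{-1})+O\big(|\mathcal X(P)|\,\tau(2np_0)\,x_n^\eta x^{1-\eta}\big)\qquad(x\ge1).$$
The reciprocal of the product, $|\mathcal X(P)|$ and $\tau(2np_0)$ are all $O(n^{\varepsilon\eta/6})$. So the count is positive for some $x\ll x_nn^{\varepsilon/2}$, which proves the first claim. For the second, take $\varepsilon=\frac12$ and use $x_n\ll P\le\sqrt n$. ∎

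A node has at most $\omega(n)$ ancestors, so $\log N\ll(\log2n)^2$. For fixed $\sigma\in(\frac12,1)$ we get $\sum_{p\mid N}p^{-\sigma}\ll(\log2n)^{2-2\sigma}$. Hence, for fixed $c>0$,
$$\prod_{p\mid N}(1+cp^{-\sigma})\ll n^\varepsilon.\tag{3.1}$$

### 3.2. The size of the forest

**Proposition 3.3** (Domination). *For every $\sigma>\frac12$,*
$$\sum_\nu b(H)^3n^{-\sigma}<\infty.$$

*Proof.* Fix $U\ge2$ and put $z=(20\log C_0U)^2$. Give each node the weight
$$\Phi(\nu)=n^{-1/2}\prod_{p\le z,\ p\nmid M}(1+4p^{-1/2})^2.$$
If $n\le U$ then $T\le C_0U$, and so
$$\prod_{p\mid T,\ p>z}(1+4p^{-1/2})\le\exp\Big(\frac4{20\log2}\Big)<\sqrt2.$$
Put $v=\prod_{p\mid T,\,p\le z}(1+4p^{-1/2})$. The total weight of the children of $\nu$ is
$$\frac{\Phi(\nu)}{v^2}\sum_{m\mid T,\ m>1}\frac{4^{\omega(m)}}{\sqrt m}\le\frac{\sqrt2\,v-1}{v^2}\,\Phi(\nu)\le\frac12\Phi(\nu).$$

Now take a root $\nu_0$ of determinant $r$, and sum over the generations of its tree. Since $\sum_{p\le z}p^{-1/2}\ll\sqrt z/\log z=o(\log U)$, the nodes of this tree satisfy
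$$\sum_{\nu:\ n\le U}n^{-1/2}\le2\Phi(\nu_0)\ll r^{-1/2}U^\varepsilon.$$
All of them have $x_n=x_r$, and there are $O(r^\varepsilon)$ roots of determinant $r$. Lemma 3.2 therefore gives, for the whole forest,
$$\sum_{\nu:\ n\le U}b(H)^3n^{-1/2}\ll U^{5\varepsilon}\sum_{r\le U}x_r^3r^{-1/2}.$$
Here $r$ runs over the integers that no odd prime divides exactly once.

A character $\chi$ occurs in the definition of $x_r$ only if the square of the odd part of $q(\chi)$ divides $r$. The Euler product for $\sum r^{-1/2-\varepsilon}$ shows that these $r\le U$ have $\sum r^{-1/2}\ll U^{2\varepsilon}/q(\chi)$. By Lemma 3.1,
$$\sum_{\nu:\ n\le U}b(H)^3n^{-1/2}\ll U^{7\varepsilon}\sum_{1<q(\chi)\le8U}\frac{x(\chi)^3}{q(\chi)}\ll U^{8\varepsilon}.$$
Dyadic summation finishes the proof. ∎

In particular, for $\frac12<\sigma\le1$ and $\varepsilon$ small enough,
$$\sum_\nu n^\varepsilon\big(b(H)^3X/n\big)^\sigma\ll X^\sigma.\tag{3.2}$$

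## 4. Sums over squarefree numbers

For a node $\nu$, characters $\chi,\psi\in\mathcal X(n)$ and $k\in\{1,2\}$, put
$$Z_k(w)=\prod_{p\nmid N,\ \psi(p)=1}\big(1+k\chi(p)p^{-w}\big).$$
Let $S_k(Y)$ be the sum of the coefficients of this Dirichlet series up to $Y$. Put $Y_\nu=K^3X/n$, and call $\nu$ isotropic if $H$ is.

**Proposition 4.1.** *For $\frac12<\sigma<1$,*
$$\mathrm{MAR}^*(X)=\sum_\nu\frac1{2|\mathcal X(n)|}\sum_{\psi\in\Psi(H)}\sum_{\chi\in\mathcal X(n)}\chi(a_H)S_2(Y_\nu)+O(X^\sigma),$$
$$\mathrm{MAR}^{\rm iso}(X)=\sum_{\nu\text{ isotropic}}\frac1{|\mathcal X(n)|}\sum_{\psi\in\Psi(H)}\sum_{\chi\in\mathcal X(n)}\chi(a_H)S_1(Y_\nu)+O(X^\sigma).$$

*Proof.* Partition the genera by Lemma 2.4 and write $D(G)=ns$. By Lemma 2.2 and (2.1), the classes with $s>1$ are counted exactly by the terms $s>1$ of the displayed sums.

Each node has at most one genus with $s=1$. It has at most $|\mathcal X(n)|$ classes, and by A.5 each has $\kappa^*(C)\le b(H)$. So the terms $s=1$, on either side, contribute $O(n^\varepsilon)$ if $n\le b(H)^3X$ and nothing otherwise. Now apply (3.2). ∎

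With $\chi\psi$ denoting the pointwise product, put
$$\Lambda(w)=L(w,\chi)L(w,\chi\psi)=\sum_\ell\chi(\ell)(1*\psi)(\ell)\,\ell^{-w}.$$
Comparing Euler factors gives
$$Z_2=\Lambda B_2,\qquad Z_1^2=\Lambda B_1.\tag{4.1}$$
The factors of $B_1$ and $B_2$ are as follows, with $y=\chi(p)p^{-w}$.

| | $B_1$ | $B_2$ |
|---|---|---|
| $p\nmid N,\ \psi(p)=1$ | $(1-y^2)^2$ | $1-3y^2+2y^3$ |
| $p\nmid N,\ \psi(p)=-1$ | $1-y^2$ | $1-y^2$ |
| $p\mid N$ | $(1-y)(1-\psi(p)y)$ | $(1-y)(1-\psi(p)y)$ |

By (3.1), for fixed $\sigma>\frac12$ the Dirichlet series of $B_k$ converges absolutely at $\sigma$, with absolute sum $O(n^\varepsilon)$. In $\Re w>\frac12$ the function $B_1$ has no zeros, and it is positive for real $w$.

We also use Littlewood's standard consequence of a zero-free half-plane. For fixed $\xi\in(\Theta,1)$,
$$L(w,\chi)\ll\big(q(\chi)(2+|\Im w|)\big)^\varepsilon\big(1+|w-1|^{-1}\big)\qquad(\Re w\ge\xi).\tag{4.2}$$
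It follows by applying the Borel–Carathéodory and three circles theorems to $\log L$.

## 5. Asymptotic formula for $\mathrm{MAR}^*(X)$

Fix $\sigma\in(\frac12,1)$, and define
$$\Delta(Y)=\sum_{\ell\le Y}\chi(\ell)(1*\psi)(\ell)-\operatorname*{Res}_{w=1}\Lambda(w)\frac{Y^w}w,\qquad A(\chi,\psi)=\sup_{Y>0}\frac{|\Delta(Y)|}{Y^\sigma}.$$
The residue vanishes unless $\chi\in\{1,\psi\}$, and it is $O(q(\psi)^\varepsilon Y(1+|\log Y|))$. So the range $Y<1$ contributes $O(q(\psi)^\varepsilon)$ to the supremum. Convolving with the coefficients of $B_2$ gives, for all $Y>0$,
$$S_2(Y)=\operatorname*{Res}_{w=1}Z_2(w)\frac{Y^w}w+O\big(n^\varepsilon A(\chi,\psi)Y^\sigma\big).\tag{5.1}$$

Let $A(n)$ be the maximum of $A(\chi,\psi)$ over those $\chi,\psi\in\mathcal X(n)$ for which the cube of the odd part of $q(\psi)$ divides $n$. By (2.2) this covers all the pairs in Proposition 4.1.

**Lemma 5.1.**

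1. *If $\sigma>\Theta$, then $A(n)\ll n^\varepsilon$.*
2. *If $\sigma>\frac23$, then $\sum_{n\le U}A(n)^3\ll U^{1+\varepsilon}$.*

*Proof.* (1) For $Y\ge1$, apply Perron's formula with height $2Y$. Move the contour to $\Re w=\xi$, where $\Theta<\xi<\sigma$, and use (4.2).

(2) Fix $\psi$, of conductor $f$, and let $\chi$ run over the characters with $fq(\chi)\le Q$. We claim that
$$\sum_\chi A(\chi,\psi)^3\ll Q^{1+\varepsilon}.\tag{5.2}$$
For $Y\ge1$ put $E(\chi)=\sup_{Y\le y\le2Y}|\Delta(y)|$, and let $\lesssim$ suppress factors $(QY)^\varepsilon$. We use two estimates of Heath-Brown [HB], valid for $|c_\ell|\le1$ and real $t$:
$$\sum_{q(\chi)\le Q}\Big|\sum_{\ell\le L}c_\ell\chi(\ell)\Big|^2\ll(QL)^\varepsilon(Q+L)L,$$
$$\sum_{q(\chi)\le Q}|L(\tfrac12+it,\chi)|^4\ll\big(Q(1+|t|)\big)^{1+\varepsilon}.$$
Detecting $\ell\le y$ by additive characters costs only logarithms, and at most two $\chi$ have a residue. Thus the trivial bound and the first estimate give
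$$E(\chi)\lesssim Y,\qquad\sum_\chi E(\chi)^2\lesssim(Q+Y)Y.\tag{5.3}$$

Next put $I_V(\chi)=V^{-1}\int_{-V}^V|L(\frac12+it,\chi)|^2dt$. Let $\chi'$ be the character inducing $\chi\psi$. The map $\chi\mapsto\chi'$ is injective, and $q(\chi')\le Q$. Apply Perron's formula with height $(QY)^2$, using the convexity bound on the horizontal sides. This gives
$$E(\chi)\lesssim Y^{1/2}\Big(1+\sum_V\big(I_V(\chi)+I_V(\chi')\big)\Big),$$
where $V=1,2,4,\dots$ runs up to $2(QY)^2$.

The approximate functional equation and the mean value theorem for Dirichlet polynomials give $I_V(\chi)\lesssim1+(Q/V)^{1/2}$. Heath-Brown's second estimate gives $\sum_\chi I_V(\chi)^2\lesssim QV$. Use both bounds when $V\le Q$, and only the former when $V>Q$. We find $\sum_\chi I_V(\chi)^4\lesssim Q^2$, and likewise for $\chi'$. Hence
$$\sum_\chi E(\chi)^4\lesssim Q^2Y^2.\tag{5.4}$$

It follows that $\sum_\chi E(\chi)^3\lesssim QY^2$. For $Y\le Q$ this comes from (5.3). For $Y>Q$ it comes from (5.3), (5.4) and Cauchy's inequality. Since $3\sigma>2$, summing over dyadic $Y$ proves (5.2).

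A pair $(\chi,\psi)$ occurs in $A(n)$ for $O\big(U/(q(\chi)f^2)\big)$ integers $n\le U$. So (5.2) gives
$$\sum_{n\le U}A(n)^3\ll U^{1+\varepsilon}\sum_{f\le8U}f^{-1},$$
which proves (2). ∎

*Proof of* **(A)**. Insert (5.1) in Proposition 4.1. Each residue has the form $Y_\nu(\alpha\log Y_\nu+\alpha')$ with $\alpha,\alpha'\ll n^\varepsilon$, and $\alpha=0$ unless $\chi=\psi=1$. Also $\log(K^3/n)\ll\log2n$. By Proposition 3.3 the residues sum absolutely to $\gamma X\log X+\gamma^*X$, where
$$\gamma=\sum_\nu\frac{K^3}{2n|\mathcal X(n)|}\prod_{p\mid N}\Big(1-\frac1p\Big)^2\prod_{p\nmid N}\Big(1+\frac2p\Big)\Big(1-\frac1p\Big)^2.$$

The remainders in (5.1) contribute
$$\ll X^\sigma\sum_\nu n^\varepsilon A(n)(K^3/n)^\sigma.$$
If $\sigma>\Theta$, this series converges by Lemma 5.1(1) and (3.2).

Suppose instead that $\sigma>\frac23$. By Lemma 2.4 there are $O(n^\varepsilon)$ nodes of determinant $n$. Hölder's inequality, Proposition 3.3 and Lemma 5.1(2) give
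$$\sum_{\nu:\ n\le U}K^2A(n)\ll(U^{1/2+\varepsilon})^{2/3}(U^{1+\varepsilon})^{1/3}=U^{2/3+\varepsilon}.$$
Proposition 3.3 also gives $K^3/n\ll n^{-1/4}$, so that
$$(K^3/n)^\sigma\ll K^2n^{-2/3-(\sigma-2/3)/4}.$$
The series again converges. ∎

## 6. Isotropic forms

### 6.1. The singularity at $w=1$

We apply the contour method of Landau, Selberg and Delange [Te, Ch. II.5], keeping track of the dependence on the node. Suppose $\Lambda$ has no zeros in the region $\Re w\ge\xi$, $|\Im w|\le V$, where $\frac12<\xi<1$. By (4.1), $Z_1$ continues to this region cut along $[\xi,1]$. There are three cases.

1. If $\chi\notin\{1,\psi\}$, then $Z_1$ is holomorphic across the cut. Put $R(Y;\xi)=0$.

2. If $\chi=\psi=1$, the only singularity is a simple pole at $1$, with residue $\delta_\nu=\zeta(2)^{-1}\prod_{p\mid N}(1+p^{-1})^{-1}$. Put $R(Y;\xi)=\delta_\nu Y$.

3. If $\psi\ne1$ and $\chi\in\{1,\psi\}$, both choices of $\chi$ give the same $Z_1$. Taking $\chi=1$, its square is
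$$W_{\nu,\psi}(w)=\zeta(w)L(w,\psi)B_1(w).$$
This has a simple pole at $1$ with positive residue, and is negative on $[\xi,1)$. The boundary values of $Z_1$ above and below the cut are therefore $-i|W_{\nu,\psi}|^{1/2}$ and $i|W_{\nu,\psi}|^{1/2}$. Put
$$R(Y;\xi)=\frac1\pi\int_\xi^1|W_{\nu,\psi}(u)|^{1/2}\,Y^u\,\frac{du}u.\tag{6.1}$$

In each case $R(Y;\xi)$ is the term collected on moving Perron's contour for $S_1(Y)$ to $\Re w=\xi$. In Proposition 4.1, the two characters of case 3 have total coefficient
$$c_{\nu,\psi}=\frac{1+\psi(a_H)}{|\mathcal X(n)|}\ge0.$$
Let $\sum'$ denote a sum over isotropic $\nu$ and nontrivial $\psi\in\Psi(H)$. Define
$$\delta=\sum_{\nu\text{ isotropic}}\frac{\delta_\nu K^3}{n|\mathcal X(n)|},\qquad\varphi(u)=\frac1{\pi u}{\sum}'c_{\nu,\psi}\Big(\frac{K^3}n\Big)^u|W_{\nu,\psi}(u)|^{1/2}.\tag{6.2}$$
The first series converges by (3.2). For $\Theta<\xi\le u<1$, the bound (4.2) and the maximum principle give $W_{\nu,\psi}(u)\ll n^\varepsilon/(1-u)$. So the second series converges locally uniformly on $(\Theta,1)$, and $\varphi$ is integrable near $1$.

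*Proof of* **(C)**. Fix $\xi\in(\Theta,\sigma)$. For $Y\ge1$, Perron's formula with height $2Y$, together with (4.1) and (4.2), gives
$$S_1(Y)=R(Y;\xi)+O(n^\varepsilon Y^{\xi+\varepsilon})=R(Y;\sigma)+O(n^\varepsilon Y^\sigma).$$
The final estimate also holds for $Y<1$, where $S_1(Y)=0$ and $R(Y;\sigma)\ll n^\varepsilon Y^\sigma$. Insert it in Proposition 4.1 and apply (3.2). ∎

*Proof of* **(B)**. Put $\mathcal L=\log X$ and $B=4J+4$. We may assume $X$ is large. Since $|S_1(Y)|\le Y$, Proposition 3.3 shows that the nodes with $n>\mathcal L^B$ contribute $O(X\mathcal L^{-B/4})$.

Let $n\le\mathcal L^B$, so that $\log Y_\nu\sim\mathcal L$. We use two classical facts [IK, Ch. 5]. The function $L(w,\chi)$ has no non-real zero with
$$\Re w>1-\frac c{\log\big(q(\chi)(2+|\Im w|)\big)},$$
and by Siegel's theorem it has no real zero above $1-c(\varepsilon)q(\chi)^{-\varepsilon}$.

We may therefore take $\xi=1-\mathcal L^{-1/2}$ and $V=\exp(\mathcal L^{1/3})$. On the sides of this region the $L$-functions are $\ll\mathcal L^{O(1)}$. Perron's formula gives
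$$S_1(Y_\nu)=R(Y_\nu;\xi)+O\big(Y_\nu\exp(-\mathcal L^{1/4})\big).$$

In case 3, substitute $u=1-v$ in (6.1). Then
$$R(Y_\nu;\xi)=\frac X\pi\int_0^{\mathcal L^{-1/2}}v^{-1/2}g(v)e^{-v\mathcal L}\,dv,$$
where
$$g(v)=\big(-vW_{\nu,\psi}(1-v)\big)^{1/2}\,\frac{(K^3/n)^{1-v}}{1-v},\qquad g(0)>0.$$
By Siegel's theorem, $g$ is holomorphic in a disc $|v|\le c'(\varepsilon)n^{-\varepsilon}$, and there $g\ll n^\varepsilon K^3/n$. If $\varepsilon<1/(4B)$, the range of integration lies within half the radius.

By Cauchy's estimates, the Taylor coefficients $g_j$ with $j<J$ are $O(n^{(J+1)\varepsilon}K^3/n)$. The Taylor remainder on the range of integration is at most $v^J$ times the same bound. Hence
$$R(Y_\nu;\xi)=\frac X\pi\sum_{j<J}\frac{\Gamma(j+\frac12)\,g_j}{\mathcal L^{j+1/2}}+O\Big(\frac{n^{(J+1)\varepsilon}Y_\nu}{\mathcal L^{J+1/2}}\Big).$$
By (3.2) all the remainders sum to $O(X\mathcal L^{-J-1/2})$. Completing the series for the coefficients to all nodes costs $O(X\mathcal L^{-B/4})$, as before. This proves (B), with
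$$\beta_j=\frac{\Gamma(j+\frac12)}\pi{\sum}'c_{\nu,\psi}\,g_j.\tag{6.3}$$
∎

### 6.2. Positivity

**Lemma 6.1.** *We have $\beta_0>0$. Moreover $\varphi(u)\gg(2u-1)^{-1}$, uniformly for $\Theta<u<1$.*

*Proof.* All the terms in the series for $\beta_0$ and $\varphi$ are nonnegative, so we may restrict to one family. Let $\psi=(\frac\cdot{17})$. Let $H_2$ and $H_{17}$ be the local classes of the isotropic form
$$x^2-17y^2-289z^2.$$
By A.3, $\theta(H_{17})$ is generated by $17$ and the squares, and $(17,17)_{17}=1$. Also $17$ is a square in $\mathbb Q_2$.

Let $k$ be squarefree and prime to $34$. At each $p\mid k$ choose one of the four classes $H_p=\langle1,e,e'p^2\rangle$, where $e,e'$ are units modulo squares. These classes are isotropic and have $\theta(H_p)=\mathbb Z_p^*\mathbb Q_p^{*2}$. We obtain $4^{\omega(k)}$ isotropic roots, each with
$$n=17^3k^2,\quad K=1,\quad N=34k,\quad\psi\in\Psi(H),\quad\psi(a_H)=1,\quad c_{\nu,\psi}=2^{-\omega(k)-2}.$$
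The case $k=1$ already gives $\beta_0>0$.

Next, $L(u,\psi)>0$ for $u>0$. Indeed, the twice iterated partial sums of $\psi$ have period $17$ and take the nonnegative values
$$1,3,4,6,7,7,6,6,7,7,6,4,3,1,0,0,0.$$
Two partial summations and the strict convexity of $\ell^{-u}$ prove the claim. Hence $|\zeta(u)L(u,\psi)|\gg1$ on $[\frac12,1)$.

The table in Section 4 gives $B_1(u)^{1/2}\ge\zeta(2u)^{-1}\prod_{p\mid N}(1-p^{-u})$. Summing over our family, we obtain
$$\varphi(u)\gg\frac1{\zeta(2u)}\prod_{p\nmid34}\big(1+2p^{-2u}(1-p^{-u})\big)\gg\zeta(2u)\gg\frac1{2u-1}.\qquad∎$$

### 6.3. Proofs of the theorems

*Proof of Theorems 1.1 and 1.2.* We have $\mathrm{MAR}=\mathrm{MAR}^*-\mathrm{MAR}^{\rm iso}$. Subtract (B), respectively (C), from (A), and put $\gamma_0=\gamma^*-\delta$. Lemma 6.1 gives the positivity of $\beta_0$ and $\varphi$. Comparing leading terms identifies $\gamma$ with the constant of [GGSW]. ∎

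*Proof of Theorem 1.3.* Suppose that $\varrho$ exists, and fix $\sigma\in(\frac12,1)$. Form $\varrho'$ from $\varrho$ by subtracting the mass $\gamma_0$ at $1$ and adding $\varphi(u)\,du$ on $(\sigma,1)$. By Theorem 1.2, $\int X^u\,d\varrho'(u)=O(X^\sigma)$. For $\Re w>1$,
$$\int\frac{d\varrho'(u)}{w-u}=\int_1^\infty\Big(\int X^u\,d\varrho'(u)\Big)X^{-w-1}\,dX.$$
The right side is holomorphic in $\Re w>\sigma$. By Stieltjes inversion, $\varrho'$ vanishes on $(\sigma,1]$. Since $\sigma$ is arbitrary, $d\varrho=-\varphi(u)\,du$ on $(\frac12,1)$. By Lemma 6.1 this measure has infinite mass, a contradiction. ∎

## Appendix. Classical facts on ternary forms

A *local class* is a $\mathrm{GL}_3(\mathbb Z_p)$-class of primitive nonsingular symmetric matrices over $\mathbb Z_p$. Its determinant is defined up to squares of units.

**A.1** ([Ca, Ch. 8]). There are $O(k+1)$ local classes with $v_p(\det)=k$, uniformly in $p$. Let $p$ be odd and fix the determinant. If $k=0$ there is one class; it is isotropic and represents all of $\mathbb Z_p$. If $k=1$ there are two classes; exactly one is isotropic, and both represent all units.

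**A.2** ([Ca, Chs. 6, 9]). The indefinite primitive genera of determinant $d>0$ correspond bijectively to the families $(G_p)_p$ of local classes of determinant $d$ with an even number of anisotropic members. The genus is isotropic exactly when every $G_p$ is.

**A.3** ([Kn1]; see also [GGSW, Sec. 4.1]). For odd $p$, the group $\theta(\langle\alpha_1,\alpha_2,\alpha_3\rangle)$ is generated by the squares and the products $\alpha_i\alpha_j$, together with $\mathbb Z_p^*$ if two of the $\alpha_i$ have the same valuation. For a local class with $v_p(\det)=0$ it is therefore $\mathbb Z_p^*\mathbb Q_p^{*2}$. For $v_p(\det)=1$ it is $\mathbb Q_p^*$, and for $v_p(\det)=2$ it contains $\mathbb Z_p^*$.

**A.4** (Eichler and Kneser; [OM, §§102, 104]). The number of classes in an indefinite ternary genus $G$ is the index of $\mathbb Q^*\cdot\big(\mathbb R^*\times\prod_p\theta(G_p)\big)$ in the ideles. By duality, it is the number of even characters $\psi$ such that $(q(\psi),\cdot)_p$ is trivial on $\theta(G_p)$ for every $p$.

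**A.5** ([JW], [Kn2]). Let $t\ne0$ be represented everywhere locally by an indefinite ternary genus $G$ of determinant $d$. If some class of $G$ does not represent $t$, then $(-td,\cdot)_p$ is trivial on $\theta(G_p)$ for every $p$. By A.3, it follows that $v_p(td)$ is even for every odd $p$ with $p^2\nmid d$.

## References

[Ba] W. D. Banks, *The Alpöge–Claude proof of the Riemann hypothesis*, arXiv:2612.09198.

[Bu] D. A. Burgess, *The character sum estimate with $r=3$*, J. London Math. Soc. (2) 33 (1986), 219–226.

[Ca] J. W. S. Cassels, *Rational Quadratic Forms*, Academic Press, 1978.

[GGSW] A. Gamburd, A. Ghosh, P. Sarnak and J. P. Whang, *On indefinite integral ternary quadratic forms*, arXiv:2603.05849.

[GGSW2] A. Gamburd, A. Ghosh, P. Sarnak and J. P. Whang, *Moments of genus invariants and $\ell$-adic variations on Siegel's averages*, arXiv:2611.36534.

[HB] D. R. Heath-Brown, *A mean value estimate for real character sums*, Acta Arith. 72 (1995), 235–275.

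[IK] H. Iwaniec and E. Kowalski, *Analytic Number Theory*, AMS, 2004.

[JW] B. W. Jones and G. L. Watson, *On indefinite ternary quadratic forms*, Canad. J. Math. 8 (1956), 592–608.

[Kn1] M. Kneser, *Klassenzahlen indefiniter quadratischer Formen in drei oder mehr Veränderlichen*, Arch. Math. 7 (1956), 323–332.

[Kn2] M. Kneser, *Darstellungsmaße indefiniter quadratischer Formen*, Math. Z. 77 (1961), 188–194.

[Li] Yu. V. Linnik, *A remark on the least quadratic non-residue*, Dokl. Akad. Nauk SSSR 36 (1942), 119–120.

[Ma] G. A. Margulis, *Formes quadratiques indéfinies et flots unipotents sur les espaces homogènes*, C. R. Acad. Sci. Paris 304 (1987), 249–253.

[OA] OpenAI, *The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Re s>7/8$*, preprint, 30 September 2026.

[OM] O. T. O'Meara, *Introduction to Quadratic Forms*, Springer, 1963.

[Te] G. Tenenbaum, *Introduction to Analytic and Probabilistic Number Theory*, 3rd ed., AMS, 2015.
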